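# Bubble spaces are cotangent bundles: short proofs of Hennion's theorems on higher formal loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hennion proved that the $d$-dimensional formal loop space of a scheme is a derived ind-pro-scheme and satisfies étale descent. He also proved that the bubble space of a $q$-shifted symplectic stack is a $(q-d)$-shifted symplectic Tate stack. We give short proofs of both theorems. The first rests on the Yoneda lemma and one cartesian square. The second holds because the bubble space is the shifted cotangent bundle of the arc space.

## 1. Introduction

Throughout, $k$ is a field of characteristic zero, $d\ge 1$, and all geometry is derived.

### Previous work

Kapranov and Vasserot [KV] constructed the formal loop space of a scheme as an ind-scheme. Derived loop spaces with $d=1$ and affine target are treated in [GR, §9] and [He].

Hennion [H] defined the $d$-dimensional formal loop space $\mathcal LX$ and the bubble space $\mathfrak BX$. The two results in the abstract are his Theorems 1 and 2. To my knowledge his proofs, which also appear in his thesis, are the only ones in this generality. We reprove both theorems in the following form. The definitions are recalled below.

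**Theorem 1.**

(a) *The functor $\mathcal L$ preserves finite limits and sends every covering family of representable étale maps $Y_i\to X$ to a covering family. Hence it satisfies étale descent:*
$$\mathcal LX\simeq\operatorname*{colim}_{[j]\in\Delta^{op}}\ \coprod_{i_0,\dots,i_j}\mathcal L(Y_{i_0}\times_X\dots\times_XY_{i_j}).$$

(b) *If $X$ is affine of finite presentation, $\mathcal LX$ is represented by a unique ind-pro-object $\underline{\mathcal L}X$ in finitely presented affine schemes. This object is functorial in $X$ and is a Tate stack.*

(c) *If $X$ is a scheme of finite type, $\mathcal LX$ is a filtered colimit of quasi-compact quasi-separated (qcqs) schemes. In particular it is represented by an ind-pro-scheme. The same holds with Deligne–Mumford stacks in place of schemes.*

(d) *If $X$ is a Deligne–Mumford stack of finite presentation, $\mathcal LX$ is naturally the realisation of Hennion's ind-pro-stack $\Lambda X=\operatorname{colim}_{S\to X}\underline{\mathcal L}S$. Here $S$ runs over finitely presented affine schemes.*

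Put $A=k[t_1,\dots,t_d]$ and $A_n=A/(t_1^n,\dots,t_d^n)$. Let $J_n=\underline{\mathrm{Map}}(\operatorname{Spec}A_n,X)$ be the jet stacks of $X$, and $J_\infty=\text{“lim”}\,J_n$ its arc space. Quotation marks denote formal limits and colimits.

**Theorem 2.** *Let $X$ be a $q$-shifted symplectic Artin stack, and put $s=q-d$. Then*
$$\mathfrak BX\simeq\text{“colim”}_n\ \text{“lim”}_{p\ge n}\ \ J_p\times_{J_n}T^*[s]J_n .$$
*This is a Tate stack, and the Liouville forms make it $s$-shifted symplectic. If $r:\mathfrak BX\to J_\infty$ is the projection, then on each stage of the ind-system there is a fibre sequence*
$$r^*\mathbb L_{J_\infty}\to\mathbb L_{\mathfrak BX}\to r^*\mathbb T_{J_\infty}[-s].$$

The last shift is printed with the opposite sign in [H]. The convention $\mathbb T\simeq\mathbb L[s]$ gives the sign above.

### What is new

For Theorem 2, [H] builds an integration map on ind-pro-ind-pro-stacks (§2.3). It then proves the Tate property and nondegeneracy by separate base-change computations (§§4.3–4.4). Here one adjunction identifies the bubble space with a cotangent bundle. What remains is a formal statement about an arbitrary tower of Artin stacks. The only symplectic input is that a *finite-dimensional* shifted cotangent bundle is a Lagrangian fibration.

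For Theorem 1, [H] develops a theory of "shy diagrams", using Postnikov towers, obstruction theory and $\lim^1$ arguments (§§1.3–1.4). It also lifts atlases order by order (§3.2). Lemmas 4 and 5 below replace these two steps. They also remove the hypothesis that the diagonal of $X$ be algebraisable. Part (c) covers ordinary singular varieties, which need not be finitely presented in the derived sense.

We use the definitions of [H] and none of its results. The reduction to $\mathbb A^1$ in §4.2 is Hennion's idea, and Lemma 4 is modelled on the étale localisation in [KV]. Lemma 2 is a jet version of the classical isomorphism $TM\cong T^*M$ for a symplectic manifold.

Two points of comparison should be noted. Hennion's Theorem 2 asserts that a symplectic structure exists, and we do not compare our form with the one in his proof. His definition of $\mathfrak BX$ also uses the spectrum of a nonconnective algebra as an acknowledged abuse of notation. We make this precise in §3.1 and treat the other natural reading in §3.4.

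## 2. Conventions

Test algebras $R$ are connective cdgas, graded cohomologically. We write $\mathrm{Stk}$ for the $\infty$-topos of étale stacks [TV] and $\mathrm{Aff}$ for affine schemes. The spectra of compact cdgas form $\mathrm{Aff}^{fp}$. We put $\mathrm{IP}=\mathrm{Ind}\,\mathrm{Pro}$. The realisation $|Z|$ of an ind-pro-stack evaluates its formal limits and colimits.

"Artin" includes "locally of finite presentation". We use the basic deformation theory of Artin stacks [TV], and the fact that the total space of a perfect complex on an Artin stack is Artin [C, §2].

Here are the definitions concerning Tate stacks. Let $Z=\text{“colim”}_nZ_n$, where $Z_n=\text{“lim”}_pZ_{n,p}$ and the $Z_{n,p}$ are Artin. Fix a stage $m$ and put $\mathcal P=\operatorname{colim}_p\mathrm{Perf}(Z_{m,p})$. For $n\ge m$, the cotangent and tangent complexes of $Z_{n,p}$ pull back to objects $\mathbb L_{n,p}$ and $\mathbb T_{n,p}$ of $\mathcal P$. On $Z_m$ one sets
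$$\mathbb L_Z=\text{“lim”}_n\,\text{“colim”}_p\,\mathbb L_{n,p},\qquad \mathbb T_Z=\operatorname{colim}_n\text{“lim”}_p\,\mathbb T_{n,p}\qquad\text{in }\mathrm{Pro}\,\mathrm{Ind}\,\mathcal P .$$

*Tate modules* form the thick subcategory generated by $\mathrm{Ind}\,\mathcal P$ and $\mathrm{Pro}\,\mathcal P$. Evaluating the outer colimit, as we did for $\mathbb T_Z$, is the usual identification of Tate objects in $\mathrm{Ind}\,\mathrm{Pro}\,\mathcal P$ with those in $\mathrm{Pro}\,\mathrm{Ind}\,\mathcal P$. We call $Z$ a *Tate stack* if $\mathbb L_Z$ is a Tate module on every stage.

A map from a pro-object to an ind-object factors through a term of each. Therefore, naturally in diagrams $E$ and $F$ in $\mathcal P$,
$$\mathrm{Map}\big(\operatorname{colim}_n\text{“lim”}_pE_{n,p},\ \text{“lim”}_n\text{“colim”}_pF_{n,p}\big)=\lim_n\operatorname{colim}_p\mathrm{Map}(E_{n,p},F_{n,p}).\tag{1}$$

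An $s$-shifted closed 2-form on $Z$ is a point of $\lim_n\operatorname{colim}_p\mathcal A^{2,cl}(Z_{n,p},s)$, with closed forms as in [PTVV]. By (1) it induces a map $\mathbb T_Z\to\mathbb L_Z[s]$. The form is *symplectic* if this map is an equivalence on every stage.

Sections 3 and 4 are independent of each other.

## 3. Proof of Theorem 2

### 3.1. The bubble space

Let $A_n^\vee$ be the $k$-linear dual of $A_n$. The Koszul resolution and the residue pairing identify $\mathrm{RHom}_A(A_n,A)$ with $A_n^\vee[-d]$, compatibly with $n$. Hennion's formal sphere is the diagram of spectra of the trivial square-zero extensions
$$C_{n,p}=A_p\oplus A_n^\vee[-d].$$
These algebras are indexed by the poset $Q$ of pairs $0\le n\le p$, with an arrow $(n,p)\to(n',p')$ when $n\le n'\le p'\le p$.

We have $R\oplus M[-1]=R\times_{R\oplus M}R$. Accordingly, starting from the affine scheme at $j=0$, we define
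$$\operatorname{Spec}(A_p\oplus A_n^\vee[-j-1])=\operatorname{Spec}A_p\ \amalg_{\operatorname{Spec}(A_p\oplus A_n^\vee[-j])}\ \operatorname{Spec}A_p$$
in $\mathrm{Stk}$. After $d$ steps we obtain a stack $S_{n,p}$. It is a finite colimit of affine schemes, and its algebra of functions is $C_{n,p}$. The bubble space is
$$\mathfrak BX=\text{“colim”}_n\,\text{“lim”}_{p\ge n}\,B_{n,p},\qquad B_{n,p}=\underline{\mathrm{Map}}(S_{n,p},X).$$
Restriction to $\operatorname{Spec}A_p$ gives maps $B_{n,p}\to J_p$, which define $r$.

### 3.2. The bubble space is a cotangent bundle

**Lemma 1.** *Each $J_n$ is Artin. Its tangent complex at $x\in J_n(R)=X(R\otimes A_n)$ is $x^*\mathbb T_X$, viewed as an $R$-module.*

*Proof.* The stack $J_0$ is a point. For $n\ge1$, the algebra $A_n$ is built from $k$ by finitely many square-zero extensions $A'=A''\times_{k\oplus k[1]}k$. For each of them, deformation theory gives
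$$\underline{\mathrm{Map}}(\operatorname{Spec}A',X)=\underline{\mathrm{Map}}(\operatorname{Spec}A'',X)\times_{T[1]X}X .$$
So $J_n$ is Artin by induction. Its derivations at $x$ with values in a connective $R$-module $N$ form the space
$$\mathrm{Map}_{R\otimes A_n}(x^*\mathbb L_X,N\otimes A_n)=\Omega^\infty(x^*\mathbb T_X\otimes_RN).\qquad∎$$

**Lemma 2.** *There is an equivalence $B_{n,p}\simeq J_p\times_{J_n}T^*[s]J_n$ over $J_p$, natural in $(n,p)\in Q$.*

*Proof.* Fix $x\in X(R\otimes A_p)$. Its extensions to $R\otimes(A_p\oplus A_n^\vee)$ form the space $\mathrm{Map}_{R\otimes A_p}(x^*\mathbb L_X,R\otimes A_n^\vee)$. Each pushout in the definition of $S_{n,p}$ replaces this space by its loop space. So the fibre of $B_{n,p}(R)\to J_p(R)$ at $x$ is
$$\begin{aligned}\mathrm{Map}_{R\otimes A_p}(x^*\mathbb L_X,\ R\otimes A_n^\vee[-d])&=\mathrm{Map}_R(x^*\mathbb L_X\otimes_{A_p}A_n,\ R[-d])\\&\simeq\mathrm{Map}_R(x^*\mathbb T_X\otimes_{A_p}A_n,\ R[s]).\end{aligned}$$
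The first step is adjunction, and the second uses $\mathbb T_X\simeq\mathbb L_X[q]$.

By Lemma 1, $x^*\mathbb T_X\otimes_{A_p}A_n$ is the tangent complex of $J_n$ at the image of $x$. The last space is therefore the fibre of $T^*[s]J_n$ at that point. Every step is natural in $R$, $x$ and $(n,p)$. ∎

### 3.3. The cotangent bundle of a tower

Let $\pi:W\to J$ be a map of Artin stacks. Call a section $\lambda$ of $\pi^*\mathbb L_J[s]$ a *horizontal form*. Equivalently, $\lambda$ is an $s$-shifted 1-form on $W$ with a null-homotopy of its image in relative forms. Its de Rham differential $d_{dR}\lambda$ is a closed 2-form and inherits such a null-homotopy. We thus get a map of fibre sequences, natural in $(\pi,\lambda)$:
$$\begin{array}{ccccc}\mathbb T_{W/J}&\to&\mathbb T_W&\to&\pi^*\mathbb T_J\\ \downarrow{\scriptstyle a}&&\downarrow{\scriptstyle d_{dR}\lambda}&&\downarrow{\scriptstyle b}\\ \pi^*\mathbb L_J[s]&\to&\mathbb L_W[s]&\to&\mathbb L_{W/J}[s].\end{array}\tag{2}$$
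By skew-symmetry, $b$ is the shifted dual of $a$ up to sign. We use the following standard fact.

> **Fact** (Calaque [C, Theorem 2.2(3)]). For an Artin stack $J$, the tautological horizontal form makes $T^*[s]J\to J$ a Lagrangian fibration. That is, $a$ is an equivalence, and hence so is $b$.

For a scheme this is the local computation $d_{dR}(\sum\xi_i\,dx_i)=\sum d\xi_i\wedge dx_i$.

By Lemmas 1 and 2, Theorem 2 follows from the next proposition.

**Proposition 3.** *Let $J_0\leftarrow J_1\leftarrow\cdots$ be any tower of Artin stacks and $s$ any integer. Put $Z_{n,p}=J_p\times_{J_n}T^*[s]J_n$. Then $Z=\text{“colim”}_n\text{“lim”}_{p\ge n}Z_{n,p}$ is an $s$-shifted symplectic Tate stack, and $\mathbb L_Z$ sits in the fibre sequence of Theorem 2.*

*Proof.* **The Tate property.** Fix a stage $m$. Let $L_n,T_n\in\mathcal P$ be the pullbacks of $\mathbb L_{J_n},\mathbb T_{J_n}$. Put
$$L_\infty=\text{“colim”}\,L_n=r^*\mathbb L_{J_\infty},\qquad T_\infty=\text{“lim”}\,T_n=r^*\mathbb T_{J_\infty}.$$
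The stack $Z_{n,p}$ is the total space over $J_p$ of the pullback of $\mathbb L_{J_n}[s]$. So there are mutually dual fibre sequences, natural in $(n,p)$:
$$L_n[s]\to\mathbb T_{n,p}\to T_p,\qquad\qquad L_p\to\mathbb L_{n,p}\to T_n[-s].$$
Each outer term depends on only one index. Passing to the limit therefore gives fibre sequences
$$L_\infty[s]\to\mathbb T_Z\to T_\infty,\qquad\qquad L_\infty\to\mathbb L_Z\to T_\infty[-s].$$
The second is the required sequence. It exhibits $\mathbb L_Z$ as an extension of a pro-perfect module by an ind-perfect one. Hence $Z$ is Tate.

**The form.** Horizontal forms on the maps $Z_{n,p}\to J_p$ pull back along the arrows of $Q$. We construct a homotopy coherent family of them. Consider the zigzag
$$(0,0)\leftarrow(0,1)\to(1,1)\leftarrow(1,2)\to\cdots$$
in $Q$. Its elements under a given $(n,p)$ form a finite zigzag, which is contractible. So it is cofinal in $Q$ [HTT, 4.1.3.1]. A coherent family is thus just a form on each $Z_{n,n}$ together with a homotopy between the two pullbacks on each $Z_{n,n+1}$.

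On $Z_{n,n}=T^*[s]J_n$ take the tautological form. A point of $Z_{n,n+1}$ is a point $x$ of $J_{n+1}$ with a shifted covector $\xi$ on $J_n$ at the image of $x$. By definition, both pullbacks assign to $(x,\xi)$ the image of $\xi$ in $\mathbb L_{J_{n+1}}[s]$. This is the required homotopy. We obtain a coherent family $\lambda_{n,p}$, and hence a closed 2-form $\omega=(d_{dR}\lambda_{n,p})$ on $Z$.

**Nondegeneracy.** The diagrams (2) for the $\lambda_{n,p}$ form a coherent family. Their outer arrows are maps $a_{n,p}:L_n[s]\to L_p[s]$ and $b_{n,p}:T_p\to T_n$. By (1) they assemble to a map of fibre sequences
$$\begin{array}{ccccc}L_\infty[s]&\to&\mathbb T_Z&\to&T_\infty\\ \downarrow&&\downarrow{\scriptstyle\omega}&&\downarrow\\ L_\infty[s]&\to&\mathbb L_Z[s]&\to&T_\infty .\end{array}$$
By compatibility, $a_{n,p}$ is $a_{n,n}$ followed by the transition map, and it is also the transition map followed by $a_{p,p}$. So the left arrow is $\text{“colim”}\,a_{n,n}$. In the same way the right arrow is $\text{“lim”}\,b_{n,n}$.

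By the Fact, all $a_{n,n}$ and $b_{n,n}$ are equivalences. Hence the middle arrow is an equivalence. ∎

This proves Theorem 2.

### 3.4. Remark on the meaning of $\operatorname{Spec}C_{n,p}$

Write $C=C_{n,p}$ and $S=S_{n,p}$. If $X$ is a scheme or a Deligne–Mumford stack, then $\mathbb L_X$ is connective. The proof of Lemma 2 then gives $B_{n,p}(R)=X(\tau_{\le0}(R\otimes C))$. This is the usual meaning of the expression $X(R\otimes C)$ written in [H].

One could instead take as source the functor $S':R\mapsto\mathrm{Map}(C,R)$. For general Artin $X$ the mapping stacks are then not Artin, although [H] needs them to be. For example, if $d=n=p=1$ then $S'=B\mathbb G_a$. For the 2-shifted symplectic stack $B\mathbb G_m$, the classical truncation of $\underline{\mathrm{Map}}(S',B\mathbb G_m)$ is $B\mathbb G_m\times\widehat{\mathbb G}_a$. This is why we use $S$.

The other conclusions do not depend on this choice, provided $S'$ has the property that [H] stipulates for its source, namely $\mathrm{QCoh}(S')=\mathrm{Mod}_C$. To see this, write $S$ as a finite colimit of affine schemes $\operatorname{Spec}C_i$. Then $E=\lim_iE\otimes_CC_i$ for every $(R\otimes C)$-module $E$. So pullback along the canonical map $S\times\operatorname{Spec}R\to S'\times\operatorname{Spec}R$ preserves quasi-coherent cohomology.

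The derivations of either mapping stack at a point $f$ are $\Omega^\infty\Gamma(f^*\mathbb T_X\otimes_RN)$. Hence $\underline{\mathrm{Map}}(S',X)\to B_{n,p}$ induces an equivalence on cotangent complexes. The Tate property of $\mathbb L$, the form, its nondegeneracy and the fibre sequence all pull back.

## 4. Proof of Theorem 1

Let $V_R=\operatorname{Spec}R[[t_1,\dots,t_d]]$, and let $U_R\subset V_R$ be the complement of $\{t=0\}$. For a stack $X$ define prestacks
$$X_{dR}(R)=\operatorname{colim}_BX(B),\qquad \tilde{\mathcal L}X(R)=\operatorname{colim}_B\ X(U_R)\times_{X(U_B)}X(V_B).$$
Here $B$ runs over the quotients of $H^0R$ by nilpotent ideals. The formal loop space $\mathcal LX$ is the stackification of $\tilde{\mathcal L}X$. The colimits are filtered, so $\tilde{\mathcal L}$ and $\mathcal L$ preserve finite limits. Evaluation at $t=0$ gives a map $\tilde{\mathcal L}X\to X_{dR}$.

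"Representable" means representable by algebraic spaces. A Deligne–Mumford stack is a stack with a representable étale cover by affine schemes. It is *of finite type* if it is qcqs and its classical truncation is locally of finite type. It is *of finite presentation* if it is qcqs and its affine charts lie in $\mathrm{Aff}^{fp}$.

We use three standard facts about étale maps.

* **(E1) Topological invariance** [SP], [TV]. The categories of étale algebraic spaces over $R$ and over $(H^0R)_{red}$ are equivalent. The equivalence respects affineness, the qcqs property, open immersions and surjectivity.
* **(E2) Hensel's lemma** [SP, Tag 09ZH]. Let $(D,I)$ be a henselian pair, for instance $(B[[t]],(t))$. If $E$ is an étale algebraic space over $D$, then $E(D)=E(D/I)$.
* **(E3) Induction principle** [SP, Tag 08GP]. A qcqs algebraic space is built from affine schemes étale over it by finitely many Nisnevich squares. Such squares are pushouts in $\mathrm{Stk}$.

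### 4.1. Étale descent

**Lemma 4.** *If $Y\to X$ is representable and étale, then $\tilde{\mathcal L}Y=\tilde{\mathcal L}X\times_{X_{dR}}Y_{dR}$.*

*Proof.* Let $B=H^0R/I$ with $I$ nilpotent. Then $I[[t]]$ is nilpotent, so (E1) applies locally to $U_B\to U_R$. Together with (E2) this gives
$$Y(U_R)=X(U_R)\times_{X(U_B)}Y(U_B),\qquad Y(V_B)=X(V_B)\times_{X(B)}Y(B).$$
Therefore
$$Y(U_R)\times_{Y(U_B)}Y(V_B)=\big(X(U_R)\times_{X(U_B)}X(V_B)\big)\times_{X(B)}Y(B).$$
Now take the filtered colimit over $B$. ∎

Consider a point $\operatorname{Spec}R\to X_{dR}$, given by a map $\operatorname{Spec}B\to X$. By (E1), the pullback of $Y_{dR}$ to it is the étale $R$-space lifting $\operatorname{Spec}B\times_XY$. Hence an étale cover of $X$ induces an étale cover of $X_{dR}$, and by Lemma 4 an étale cover of $\tilde{\mathcal L}X$. Stackifying proves (a).

### 4.2. Affine targets

**Lemma 5.** *Realisation from $\mathrm{IP}(\mathrm{Aff}^{fp})$ to prestacks is fully faithful. Its image consists of the filtered colimits of affine schemes, which we call ind-affine. It is closed under small limits.*

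*Proof.* Connective cdgas are compactly generated, so $\mathrm{Pro}(\mathrm{Aff}^{fp})=\mathrm{Aff}$. The category $\mathrm{Ind}(\mathrm{Aff})$ embeds in prestacks by the Yoneda lemma. Fibre products of ind-objects are computed termwise after reindexing. Closure under products holds because products of spaces distribute over filtered colimits. ∎

Part (b) follows from Lemma 5 and the next proposition.

**Proposition 6.** *If $X$ is affine of finite type, then $\tilde{\mathcal L}X$ is ind-affine and is a stack. If $X$ is affine of finite presentation, the corresponding ind-pro-object is a Tate stack.*

*Proof.* Write $\mathcal L_UX$ for the prestack $R\mapsto X(U_R)$.

**The affine line.** Let $H=H^d_{(t)}(A)$. It has a basis of monomials with all exponents negative. By the Čech complex, the cofibre of $R[[t]]\to\Gamma(U_R,\mathcal O)$ is $R[[t]]\otimes_AH[1-d]=R\otimes H[1-d]$. This map has a natural $R$-linear retraction: invert $t_1\cdots t_d$ and discard the monomials with a negative exponent. Hence
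$$\Gamma(U_R,\mathcal O)=R[[t]]\oplus R\otimes H[1-d].\tag{3}$$

Thus $\mathcal L_U\mathbb A^1=\mathbb A^{\mathbb N^d}\times P$, where $P(R)=\Omega^\infty(R\otimes H[1-d])$. The functor $P$ is a stack by flat descent. It is ind-affine because $P=\operatorname{colim}_e\Omega^{d-1}\mathbb A^e$, with loops based at $0$. Moreover $\tilde{\mathcal L}\mathbb A^1=\mathbb A^{\mathbb N^d}\times\hat P$, where $\hat P=P\times_{P_{dR}}\{0\}$.

If $d\ge2$, then $P$ is a point on discrete rings, so $\hat P=P$.

If $d=1$, then $\hat P\subset P$ is defined by the local condition that all coordinates be nilpotent. So it is a stack, and it equals $\operatorname{colim}_e(\hat{\mathbb A}^1)^e$. It is ind-affine because $\hat{\mathbb A}^1=\operatorname{colim}_j\operatorname{Spec}k[y]/y^j$. Indeed, the fibre of this colimit over $a\in\mathbb A^1(R)$ is nonempty exactly when $a$ is nilpotent, and then its homotopy groups are $H^{-i-1}(R)[a^{-1}]=0$.

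**General $X$.** The functor $\mathcal L_U$ preserves limits, and $\mathbb A^1$ generates $\mathrm{Aff}$ under limits. So $\mathcal L_UX$ is an ind-affine stack. Choose a closed immersion $X\to\mathbb A^e$. For discrete $B$ the map $B[[t]]\to H^0(U_B,\mathcal O)$ is injective, so $X(V_B)=X(U_B)\times_{\mathbb A^e(U_B)}\mathbb A^e(V_B)$. It follows that
$$\tilde{\mathcal L}X=\mathcal L_UX\times_{\mathcal L_U\mathbb A^e}\tilde{\mathcal L}\mathbb A^e,$$
which is an ind-affine stack.

**The Tate property.** Let $Z=\operatorname{colim}\operatorname{Spec}R_\alpha$ be ind-affine, and let $z\in Z(R)$. The cotangent complex of §2 at $z$ is the pro-module $\text{“lim”}_\alpha\,R\otimes_{R_\alpha}\mathbb L_{R_\alpha}$, since cotangent complexes commute with filtered colimits of algebras. Its terms are connective, so it corepresents the functor
$$M\mapsto\operatorname{fib}_z\big(Z(R\oplus\tau_{\le0}M)\to Z(R)\big)$$
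on all $R$-modules. It therefore takes finite limits in $Z$ to finite colimits. So the class of affine $X$ of finite type for which $\tilde{\mathcal L}X$ is Tate is closed under finite limits and retracts.

For $X=\mathbb A^1$, formula (3) shows that this pro-module is $R^{\oplus\mathbb N^d}\oplus\text{“lim”}_e\,R^e[d-1]$, which is Tate. Finally, $\mathbb A^1$ generates $\mathrm{Aff}^{fp}$ under finite limits and retracts. ∎

### 4.3. Gluing

Let $X$ be a Deligne–Mumford stack of finite type. Then $X_{dR}(R)=X((H^0R)_{red})$. So $X_{dR}$ is a stack and commutes with filtered colimits of algebras.

For $G\to X_{dR}$ and a representable étale map $Y\to X$, write $G_Y=G\times_{X_{dR}}Y_{dR}$. Lemma 4 says that $(\mathcal LX)_Y=\mathcal LY$.

Let $\mathcal E$ be the category of affine schemes étale over $X$. Its colimit is the final object of the étale topos of $X$. By (E1), this remains true after pullback to any $\operatorname{Spec}R\to X_{dR}$. Hence every stack $G$ over $X_{dR}$ satisfies
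$$G=\operatorname*{colim}_{Y\in\mathcal E}G_Y,\qquad\text{and so}\qquad\mathrm{Stk}_{/G}=\lim_{Y\in\mathcal E}\mathrm{Stk}_{/G_Y}.\tag{4}$$

Parts (c) and (d) are two independent ways of globalising Proposition 6. The first gives a presentation by schemes. The second gives the particular presentation used in [H].

**Proof of (c).** Put $F=\mathcal LX$. Each $F_Y$ with $Y\in\mathcal E$ is ind-affine. To keep index categories small, choose an infinite cardinal bounding the dimensions of the algebras in presentations of the $F_Y$, and use only affine schemes within that bound.

Let $\mathrm{Fin}\subset\mathrm{Stk}$ be the closure of $\mathrm{Aff}$ under finite colimits. For $W\in\mathrm{Fin}$ put $\mathsf aW=\operatorname{Spec}\tau_{\le0}\Gamma(W,\mathcal O)$. We need three observations.

1. For an ind-affine stack $G$ we have $\mathrm{Map}(\mathsf aW,G)=\mathrm{Map}(W,G)$. This is clear for affine $G$, and filtered colimits commute with finite limits.
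2. The functor $\mathsf a$ commutes with flat base change of affine schemes, because a flat tensor product commutes with finite limits and with truncation.
3. If $W\in\mathrm{Fin}_{/F}$ and $Y\in\mathcal E$, then $W_Y\in\mathrm{Fin}$. Colimits are universal, so we may assume $W$ affine. Then $W_Y$ is a qcqs algebraic space and (E3) applies.

Let $W\in\mathrm{Fin}_{/F}$. By observations 1 and 3, each map $W_Y\to F_Y$ factors uniquely through $\mathsf a(W_Y)$. For $Y'\to Y$ in $\mathcal E$, the map $F_{Y'}\to F_Y$ is affine and étale. So observation 2 gives
$$\mathsf a(W_{Y'})=\mathsf a(W_Y)\times_{F_Y}F_{Y'}.$$
By (4) these affine schemes glue, functorially in $W$, to a stack $W^+\to F$ with $(W^+)_Y=\mathsf a(W_Y)$. Pulling back a finite affine cover of $X$ shows that $W^+$ is a qcqs Deligne–Mumford stack. It is a scheme if $X$ is one.

The category $\mathrm{Fin}_{/F}$ has finite colimits, so it is filtered. We claim that $\operatorname{colim}_WW^+=F$. It suffices to check this over each $F_Y$.

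The functor $\mathrm{Fin}_{/F}\to\mathrm{Fin}_{/F_Y}$, $W\mapsto W_Y$, is right adjoint to composition with $F_Y\to F$. The inclusion $\mathrm{Aff}_{/F_Y}\to\mathrm{Fin}_{/F_Y}$ is right adjoint to $\mathsf a$. Right adjoints are cofinal, so
$$\operatorname*{colim}_{W\in\mathrm{Fin}_{/F}}\mathsf a(W_Y)=\operatorname*{colim}_{W'\in\mathrm{Fin}_{/F_Y}}\mathsf aW'=\operatorname*{colim}_{S\in\mathrm{Aff}_{/F_Y}}S=F_Y.\qquad∎$$

**Proof of (d).** Let $S\in\mathrm{Aff}^{fp}$. Since $S_{dR}$ commutes with filtered colimits of algebras, the map $\mathcal LS\to S_{dR}$ comes from a unique map $\underline{\mathcal L}S\to S_{dR}$ of ind-pro-stacks. These maps induce $\Lambda X\to X_{dR}$.

For an ind-pro-stack $G$ over $X_{dR}$, the base change $G_Y$ is computed termwise, and so are finite colimits. Hence $G\mapsto G_Y$ commutes with colimits and with realisation. Likewise $Y\mapsto G_Y$ takes Nisnevich squares to pushouts.

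We claim that $c:\Lambda Y\to(\Lambda X)_Y$ is an equivalence for every representable étale map $Y\to X$ of finitely presented Deligne–Mumford stacks. As presheaves on $\mathrm{Aff}^{fp}$ we have $X=\operatorname{colim}_{S\to X}S$ and $Y=\operatorname{colim}_{S\to X}S\times_XY$. The functor $\Lambda$ preserves colimits of presheaves. So in each case below we may assume that $X$ is affine.

* *$Y\to X$ is affine.* Both sides lie in $\mathrm{IP}(\mathrm{Aff}^{fp})$, and Lemmas 4 and 5 apply.
* *$Y\to X$ is separated.* Let $Y'$ be an affine scheme étale over $Y$. Both $Y'\to Y$ and $Y'\to X$ are affine. By the first case, $c$ becomes an equivalence after base change to $Y'_{dR}$. By (E3), $c$ is an equivalence.
* *General case.* Now $Y'\to Y$ is separated, so the same argument works using the second case.

For $Y\in\mathcal E$ we obtain natural equivalences $|\Lambda X|_Y=|\Lambda Y|=\mathcal LY=(\mathcal LX)_Y$. Taking the colimit over $\mathcal E$ and using (4) gives $|\Lambda X|\simeq\mathcal LX$. ∎
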